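\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\newcommand{\eu}[2]{\langle #1, #2 \rangle}

\let\mod=\undefined
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
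\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Decomposable directing modules]{Normality of orbit closures
for decomposable directing modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that every directing module over a tame algebra,
decomposable or not, has a normal Cohen--Macaulay orbit closure,
with rational singularities in characteristic zero. Tameness is
needed only on one side of the module. The proof is a reduction to
varieties of complexes over Euclidean quivers.
\end{abstract}

\maketitle

\section{Introduction and the main results}

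We work over an algebraically closed field $k$ of arbitrary
characteristic. Algebras and their left modules are finite
dimensional, and $\mod A$ is the category of modules over an algebra
$A$. Dynkin and Euclidean quivers are connected and have no oriented
cycles. The $A$-module structures on $k^d$ form an affine variety, on
which $\GL (d)$ acts by base change. Those isomorphic to a given
module $M$ form an orbit $\calO_M$, and we study the singularities of
its closure $\ol{\calO}_M$.

Following Happel and Ringel~\cite{HR}, a module $M$ is called
directing if there is no sequence
\[
M' \to \cdots \to \tau X \to Y \to X \to \cdots \to M''
\]
of nonzero maps between indecomposable modules in which $M'$ and
$M''$ are direct summands of $M$ and $X$ is not projective. Here
$\tau$ is the Auslander--Reiten translation. An indecomposable module
is directing exactly when it lies on no cycle of nonzero
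nonisomorphisms between indecomposable modules.

The orbit closure of a directing module is an irreducible component
of the variety of modules with the same dimension vector. The study
of these varieties began with Bongartz~\cite{Bon3} for preprojective
modules, and with Bobi\'nski and Skowro\'nski~\cite{BobSk} for tame
algebras. Bobi\'nski and Zwara~\cite{BZ1} proved that $\ol{\calO}_M$
is normal and Cohen--Macaulay if $M$ is an \emph{indecomposable}
directing module over a tame algebra. Their proof uses a list of the
cases in which the module variety is reducible, and a toric
degeneration for each of them.

For decomposable directing modules over tame algebras,
Bobi\'nski~\cite{Bob1} showed that the module variety is a complete
intersection, which is normal if and only if it is irreducible. This
leaves the reducible case. In~\cite{Bob2} he posed the problem of
extending the theorem of~\cite{BZ1}, and proved that the orbit
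closure of any directing module is regular in codimension one
(see~\cite[Theorem~6.2]{BZ2} for a corrected proof). We know of no
stronger general result. Our main theorem settles the problem for
tame algebras.

\begin{theo} \label{theomain}
Let $M$ be an arbitrary directing module over a tame algebra. Then
$\ol{\calO}_M$ is normal and Cohen--Macaulay. If $k$ has
characteristic zero, then $\ol{\calO}_M$ has rational singularities.
\end{theo}

The support algebra $B$ of a directing module is tilted, hence
triangular and of global dimension at most two
(see~\cite[Section~1]{Bob2}). We denote its Euler form by
$\eu{-}{-}$ and put $\chi (X) = \eu{X}{X}$. The form $\chi$ coincides
with the Tits form~\cite{Bon1}, which is nonnegative on all modules
if $B$ is tame~\cite{Pe}. Thus Theorem~\ref{theomain} is a special
case of the next result.

\begin{theo} \label{theoside}
Let $M$ be a directing module over any algebra, and let $B$ be its
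support algebra. Assume that $\chi (X) \geq 0$ for each
indecomposable $B$-module $X$ with $\Hom_B (X, M) \neq 0$. Then
$\ol{\calO}_M$ is normal and Cohen--Macaulay, with rational
singularities in characteristic zero.
\end{theo}

By duality, one may use $\Hom_B (M, X)$ instead. The theorem also
covers many wild algebras. For instance, it applies to all powers of
the new projective module over a one-point extension of a Euclidean
quiver by an injective representation.

We shall present $\ol{\calO}_M$ locally as an inverse image of one of
the following varieties.

\begin{theo} \label{theocomplex}
Let $Q$ be a disjoint union of Dynkin and Euclidean quivers, and let
$P_0$, $P_1$, $P_2$ be projective $k Q$-modules with $P_1 \simeq P_0
\oplus P_2$. Let $\calW$ be the closure in $\Hom (P_2, P_1) \times
\Hom (P_1, P_0)$ of the set of exact sequences $0 \to P_2 \to P_1 \to
P_0 \to 0$. Then $\calW$ is Cohen--Macaulay.
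\end{theo}

The variety $\calW$ is a component of a complete intersection, so by
linkage~\cite{PS} it suffices to treat the union of the other
components. We realize the coordinate ring of this union as the
equivariant cohomology of a Koszul complex, and estimate this
cohomology in two ways. The weight argument of
Lemma~\ref{lemmstrata} is that of the quantization theorem of
Teleman~\cite{Te} and Halpern-Leistner~\cite{HL}. Adding vertices to
a quiver and then taking invariants goes back to Kraft and
Procesi~\cite{KP}. The passage to Euclidean quivers uses a procedure
of Kerner~\cite{Ke1}.

Section~\ref{sectframed} contains the cohomological tools.
Theorem~\ref{theocomplex} is proved in Section~\ref{sectcomplex}, and
Theorem~\ref{theoside} in Sections~\ref{sectreduction}
and~\ref{sectrational}.

\section{Framed quivers} \label{sectframed}

A \emph{framed quiver} consists of the following data:
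\begin{itemize}
\item a finite quiver $\Delta$ with a vertex $\infty$ which lies on
every oriented cycle;
\item a dimension vector $\bd$ with $d_\infty = 1$;
\item a finite family of relations $\rho$, each a linear combination
of paths of arbitrary lengths from a vertex $s \rho$ to a vertex
$t \rho$.
\end{itemize}
Put $R = \rep_\Delta (\bd)$, $G = \prod_{i \neq \infty} \GL (d_i)$
and
\[
\eu{\bu}{\bv} = \sum_{i \in \Delta_0} u_i v_i - \sum_{\alpha \in
\Delta_1} u_{s \alpha} v_{t \alpha} + \sum_\rho u_{s \rho}
v_{t \rho}.
\]
A point of $R$ is \emph{bound} if it satisfies the relations. A
vector or a representation is \emph{inner} if it vanishes at
$\infty$.

The relations give an equivariant map from $R$ to $E = \bigoplus_\rho
\Hom (k^{d_{s \rho}}, k^{d_{t \rho}})$. Let $K$ be its Koszul
complex, with $K^{-m} = \calO_R \otimes \Lambda^m E^*$. A linear form
$\theta$ on inner vectors defines the equivariant line bundle
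$L_\theta = \bigotimes_{i \neq \infty} (\det k^{d_i})^{\theta_i}$. We
extend $\theta$ to $\bbZ^{\Delta_0}$ by requiring $\theta (\bd) = 0$.
For an invariant open subset $\calU$ of $R$, let
\[
\Gamma (\calU, \theta) = R \Gamma_G (\calU, K \otimes L_\theta)
\]
be the complex of derived invariant sections. It is a complex of
$k [R]^G$-modules, and it depends only on the set of bound points of
$\calU$. We call a complex \emph{connective} if it has no cohomology
in positive degrees.

By Donkin's theorem~\cite{Do}, $k [R]^G$ is generated by the values
of the closed paths at $\infty$. If a combination of such paths lies
in the ideal generated by the relations, then it is the boundary of
an invariant section of $K^{-1}$. It therefore annihilates the
cohomology of every $\Gamma (\calU, \theta)$.

\begin{lemm} \label{lemmaffine}
The complex $\Gamma (R, \theta)$ is connective, and the
$k [R]^G$-module $H^0 \Gamma (R, 0)$ is generated by $1$.
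\end{lemm}

\begin{proof}
Call a $G$-module good if it has a good filtration. Characters are
good, tensor products of good modules are good, and good modules have
no higher cohomology~\cite[II.4]{Ja}. By the Cauchy
formula~\cite{ABW}, $k [R]$ and all $S^j E^*$ are good. The exact
sequences
\[
0 \to \Lambda^m E^* \to \Lambda^{m - 1} E^* \otimes S^1 E^* \to
\cdots \to S^m E^* \to 0 \qquad (m \geq 1)
\]
show, by induction on $m$, that $H^i (G, \Lambda^m E^* \otimes N) =
0$ for every good $N$ and $i \geq \max (m, 1)$. Take $N = k [R]
\otimes L_\theta$. Then $K^0$ contributes to $\Gamma (R, \theta)$
only in degree zero, and the other terms only in negative degrees.
\end{proof}

Let $\eta$ be a linear form on $\bbZ^{\Delta_0}$ with $\eta (\bu)
\neq 0$ for $0 < \bu \leq \bd$. Each $X \in R$ has a unique
subrepresentation $X_\eta$ on whose dimension vector $\eta$ is
maximal. It is characterized by two open conditions: $\eta$ is
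positive on the nonzero quotients of $X_\eta$, and negative on the
nonzero subrepresentations of $X / X_\eta$. In particular,
$\Hom (X_\eta, X / X_\eta) = 0$.

Let $R_\bu$ be the set of $X$ for which $X_\eta$ has dimension vector
$\bu$, and put $\bv = \bd - \bu$. Uniqueness and the vanishing just
noted show that $R_\bu$ is a smooth closed subvariety of the open set
$\{ X \mid \eta (X_\eta) \leq \eta (\bu) \}$, and that
\[
R_\bu \simeq G \times_P (Y_0 \times Y_1).
\]
Here $P$ is the parabolic subgroup of block triangular matrices,
$Y_1$ is the space of off-diagonal blocks, and $Y_0$ consists of the
pairs $(X', X'') \in \rep_\Delta (\bu) \times \rep_\Delta (\bv)$ with
$(X' \oplus X'')_\eta = X'$. Hence $\Gamma (\calU, \theta)$ is an
iterated extension of the local cohomology complexes $F_\bu$ along
the sets $\calU \cap R_\bu$. The strata $R_0$ and $R_\bd$ are open,
and the maps to $F_0$ and $F_\bd$ are the restrictions.

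\begin{lemm} \label{lemmstrata}
Assume that $X_\eta \oplus X / X_\eta \in \calU$ for each bound $X
\in \calU$. Put $w = \theta (\bv) - \eu{\bu}{\bv}$.
\begin{enumerate}
\item If $w > 0$, or if $\calU \cap R_\bu$ has no bound points, then
$F_\bu = 0$.
\item If $\theta (\bv) = \eu{\bu}{\bv} = 0$, then $F_\bu$ is the
cohomology on $\calU \cap Y_0$, equivariant for the Levi subgroup of
$P$, of
\[
(K_\bu \otimes L_{\theta + \eu{-}{\bv}}) \boxtimes (K_\bv \otimes
L_{\theta - \eu{\bu}{-}}).
\]
Here $K_\bu$ and $K_\bv$ are the Koszul complexes of the relations
for the dimension vectors $\bu$ and $\bv$.
\end{enumerate}
\end{lemm}

\begin{proof}
By assumption, $\calU \cap (Y_0 \times Y_1)$ and $(\calU \cap Y_0)
\times Y_1$ have the same bound points. Let $\calN$ be the normal
bundle of $R_\bu$ and $c$ its rank. Then $F_\bu$ has an exhaustive
increasing filtration with factors
\[
R \Gamma_P \bigl( (\calU \cap Y_0) \times Y_1, \, K \otimes L_\theta
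\otimes \det \calN \otimes (S^n \calN^*)^* \bigr) [-c], \qquad
n \geq 0.
\]
These vanish if there are no bound points.

Let $k^*$ act by scalars on $X'$ and $X''$, trivially at $\infty$,
with the weight on $X''$ greater by one than that on $X'$. The
coordinates on $Y_1$ and on the unipotent radical of $P$ have weight
one. Consider an equivariant bundle whose weights along $Y_0$ are
nonnegative. The Hochschild complex of the unipotent radical shows
that its cohomology equals the Levi-equivariant cohomology of the
weight zero part of its restriction to $\calU \cap Y_0$.

Along $Y_0$, the bundle $\calN$ has weight $1$ and $L_\theta$ has
weight $\theta (\bv)$. The weights of $E^*$ are $-1$, $0$, $1$, and
the part $E^*_{-1}$ of weight $-1$ has rank $r = c + \eu{\bu}{\bv}$.
So all weights in the $n$th factor are at least $w + n$, which
gives~(1). In case~(2) only $n = 0$ contributes, with weight zero
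part
\[
(K_\bu \boxtimes K_\bv) \otimes L_\theta \otimes \det \calN \otimes
\det E^*_{-1} [r - c].
\]
Now $r = c$, and the class of $\calN - (E^*_{-1})^*$ is
\[
\sum_\alpha \Hom (X'_{s \alpha}, X''_{t \alpha}) - \sum_i
\Hom (X'_i, X''_i) - \sum_\rho \Hom (X'_{s \rho}, X''_{t \rho}).
\]
Taking determinants gives the stated characters.
\end{proof}

In the next result the number $w$ need not be positive for the strata
which we want to remove. We therefore enlarge the quiver first.

\begin{prop} \label{propreflect}
Assume that deleting $\infty$ from $\Delta$ leaves a Euclidean quiver
$Q$, and that each relation starts or ends at $\infty$. Let $\calU$
be the open set of points of $R$ with no nonzero preinjective inner
subrepresentation and no nonzero preprojective inner quotient. Then
$\Gamma (\calU, 0)$ is connective, and the $k [R]^G$-module $H^0
\Gamma (\calU, 0)$ is generated by $1$.
\end{prop}

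\begin{proof}
We may assume that $\calU$ contains a bound point.

\emph{Step 1: one reflection.} Let $i$ be a source of $Q$. For a
representation $X$ put $X_{i^+} = \bigoplus_{s \alpha = i}
X_{t \alpha}$, the sum including the arrows to $\infty$. We use the
same notation for vectors. Write each relation starting at $i$ as
$\rho = \sum_{s \alpha = i} \rho_\alpha \alpha$.

Add a vertex $i'$ with $d_{i'} = d_{i^+} - d_i$. Add an arrow
$\alpha' : t \alpha \to i'$ for each $\alpha$ starting at $i$, and an
arrow $z_\rho : i' \to \infty$ for each $\rho$ starting at $i$.
Replace these relations $\rho$ by
\[
\sum_{s \alpha = i} \alpha' \alpha \qquad \text{and all} \qquad
z_\rho \alpha' - \rho_\alpha.
\]
Let $x : X_i \to X_{i^+}$ and $y : X_{i^+} \to X_{i'}$ be the maps
given by the arrows. In matrix form, the old equations $\mu x = 0$
have been replaced by $y x = 0$ and $z y = \mu$. The identity $\mu x
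= z (y x) - (z y - \mu) x$ defines an equivariant map from the old
Koszul algebra to the new one. Modulo the new relations, each closed
path at $\infty$ is a combination of old ones.

Take the locus where $x$ is injective and $y$ is surjective, and
divide it by $\GL (d_{i'})$. The quotient is smooth over the old
locus where $x$ is injective. Locally on the latter, choose a
complement $C$ to the image of $x$. The equations $y x = 0$ and $(z y
- \mu) |_C = 0$ form a regular sequence which cuts out a section.
Modulo them, the remaining equations $(z y - \mu) x = 0$ are the old
ones up to sign. So the map of Koszul algebras induces an isomorphism
between the cohomology of the two loci, and the same holds for
corresponding invariant open subsets.

\emph{Step 2: iteration.} Number the vertices $i_1, \ldots, i_n$ of
$Q$ so that arrows increase the index. After Step~1 at $i_1$, put
$i_{n + 1} = i_1'$. The vertices $i_2, \ldots, i_{n + 1}$ span the
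reflected quiver. The arrows leaving it and the relations starting in
it all end at $\infty$. So we can continue at $i_2, i_3, \ldots$,
putting $i_{m + n} = i_m'$. Let $x_m$ and $y_m$ be the maps of the
$m$th reflection.

Define a representation $\hat{J}_m$ supported on $i_1, \ldots, i_m$
by placing $k$ at $i_m$, and then $\Ker y_l$ at $i_l$ for $l = m - 1,
\ldots, 1$. By the theory of reflection functors~\cite{BGP}, the pair
$(x_l, y_l)$ is a short exact sequence on $\hat{J}_m$ for $l < m$.
Moreover, the restrictions $J_m$ of the $\hat{J}_m$ to $Q$ are
exactly the indecomposable preinjective representations. Choose
$\ell$ so that those of dimension vector at most $\bd$ occur among
$J_1, \ldots, J_\ell$.

Let $X$ be a bound point on which $(x_l, y_l)$ is short exact for
$l < m$. By descending induction on the index, its largest
subrepresentation supported on $i_1, \ldots, i_m$ is
\begin{equation} \label{eqsub}
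\hat{J}_m \otimes \Ker x_m.
\end{equation}
Thus if $x_m$ is not injective, then $J_m$ is an inner
subrepresentation of the underlying point of $R$. Conversely, such an
embedding of $J_m$ extends, by passing to cokernels, to a nonzero map
$\hat{J}_m \to X$. The extension is killed by the arrows $z_\rho$
because $z y = \mu$. So in this case $x_m$ is not injective.

Consequently, a bound point of $R$ can be reflected $\ell$ times,
with all $x_m$ injective, exactly when it has no nonzero preinjective
inner subrepresentation. In particular all the new dimensions are
nonnegative. In the representation space obtained after $\ell$
reflections, define $\calU_m$ by three conditions: the underlying
point of $R$ has no nonzero preprojective inner quotient, $y_1,
\ldots, y_\ell$ are surjective, and $x_1, \ldots, x_m$ are injective.
By Step~1,
\[
\Gamma (\calU, 0) \simeq \Gamma (\calU_\ell, 0).
\]

\emph{Step 3: removing the conditions on $x_m$ and $y_m$.} We apply
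Lemma~\ref{lemmstrata} to $\calU_{m - 1}$, with $\eta$ equal to $1$
at $i_1, \ldots, i_m$ and very negative elsewhere. The stratum
$X_\eta = 0$ is $\calU_m$. For a bound $X$, the representation
$X_\eta$ is~\eqref{eqsub}.

The point $X_\eta \oplus X / X_\eta$ lies in $\calU_{m - 1}$. Indeed,
$(x_l, y_l)$ is short exact on both summands for $l < m$, the summand
$X_\eta$ vanishes at $i_l'$ for $l \geq m$, and $J_m$ has no nonzero
preprojective quotient. The arrows starting at $i_l$ are the
components of $x_l$, and the only relation starting there is $y_l
x_l$. Hence
\[
w = \sum_{l \leq m} u_{i_l} (v_{i_l^+} - v_{i_l} - v_{i_l'}) =
u_{i_m}^2,
\]
which is positive if $X_\eta \neq 0$. It follows that $\Gamma
(\calU_\ell, 0) \simeq \Gamma (\calU_0, 0)$.

Next we drop the surjectivity of $y_\ell, \ldots, y_1$, in this
order. For $y_m$, take $\eta$ equal to $-1$ at $i_m'$ and very
positive elsewhere. Then $X / X_\eta$ is $\Coker y_m$, placed at
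$i_m'$. The remaining conditions do not involve this vertex, so the
lemma applies. If $a = \dim \Coker y_m$, then
\[
w = a \bigl( d_{i_m^+} - d_{i_m} - (d_{i_m'} - a) \bigr) = a^2.
\]
We conclude that $\Gamma (\calU, 0) \simeq \Gamma (\calU', 0)$, where
$\calU'$ is defined only by the absence of nonzero preprojective
quotients supported on $Q$.

\emph{Step 4: the dual construction.} Steps 1--3 remain valid if the
condition on quotients is omitted. They then also allow further
vertices in $\Delta$, provided all arrows leaving $Q$ and all
relations starting in $Q$ end at $\infty$. Our enlarged quiver has
the dual property, since no new arrow or relation ends in $Q$. The
dual construction therefore identifies $\Gamma (\calU', 0)$ with
$\Gamma (R'', 0)$, where $R''$ is the whole representation space of a
still larger framed quiver. Now apply Lemma~\ref{lemmaffine}. By
Step~1, the closed paths at $\infty$ act on the cohomology as
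elements of $k [R]^G$.
\end{proof}

\section{Varieties of complexes} \label{sectcomplex}

In this section we prove Theorem~\ref{theocomplex}. Since $\calW$ is
a product over the connected components of $Q$, we assume that $Q$ is
connected. Let $\calC$ be the scheme of complexes
\[
P_2 \xrightarrow{\psi} P_1 \xrightarrow{\varphi} P_0,
\]
defined by $\varphi \psi = 0$, and put $c = \dim \calC$. We view its
points as objects of $D^b (\mod k Q)$, with $P_0$ in degree zero. At
a point $N$, the cokernel of the differential of $(\psi, \varphi)
\mapsto \varphi \psi$ is $\Ext^2 (N, N)$. The exact complexes form an
open orbit of $\prod_i \operatorname{Aut} (P_i)$, so $\calW$ is a
component of $\calC$.

We shall use the following standard fact, both for complexes and for
modules. If $N$ is a general point of a component, then
\begin{equation} \label{eqgeneral}
\Ext^1 (N', N'') = 0 \quad \text{whenever} \quad N \simeq N' \oplus
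N''.
\end{equation}
Indeed, a nonsplit extension would degenerate properly to $N$. But
$N$ lies on only one component, and its orbit has maximal dimension
there.

\begin{lemm} \label{lemmcomplex}
The scheme $\calC$ is a reduced complete intersection. At a general
point of a component other than $\calW$, the module $\Coker \varphi$
is nonzero and $\chi$ vanishes on all its indecomposable summands.
\end{lemm}

\begin{proof}
Write a general point of a component as $N \simeq N_0 \oplus N_1 [1]
\oplus N_2 [2]$, where the $N_i$ are its homology modules. Then $N_2$
is projective, and $N_1$ has the dimension vector of $N_0 \oplus
N_2$. By~\eqref{eqgeneral}, $\Hom (N_2, N_1) = 0 = \Hom (N_1, N_0)$.
Thus
\[
0 = \eu{N_2}{N_1} = \dim \Hom (N_2, N_0 \oplus N_2),
\]
so $N_2 = 0$. Next,
\[
0 \leq \chi (N_0) = \eu{N_1}{N_0} = - \dim \Ext^1 (N_1, N_0) =
- \dim \Ext^2 (N, N).
\]
Hence $\calC$ is smooth of the expected dimension at $N$, which
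proves the first claim. Moreover $\chi (N_0) = 0$.
By~\eqref{eqgeneral}, $\chi (N_0)$ is at least the sum of the values
of $\chi$ on the indecomposable summands, so these values vanish.
Finally, $N$ is exact if $N_0 = 0$.
\end{proof}

If $Q$ is Dynkin, then $\calW = \calC$ and we are done. Assume from
now on that $Q$ is Euclidean. Let $\delta$ be its minimal positive
imaginary root and put $\partial (\bu) = \eu{\bu}{\delta} =
- \eu{\delta}{\bu}$. The form $\partial$ is positive, zero and
negative on the preprojective, regular and preinjective
indecomposables, respectively.

\begin{prop} \label{propideal}
There is an ideal $J$ of $k [\calC]$ with the following properties.
\begin{enumerate}
\item The module $k [\calC] / J$ has depth $c$ at each closed point
of its support $V (J)$. In particular, $V (J)$ is a union of
components of $\calC$.
\item The component $\calW$ is not contained in $V (J)$.
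\item A point lies in $V (J)$ whenever $\Coker \varphi$ has no
preprojective summand and has an indecomposable summand $X_0$ with
$\chi (X_0) = 0$.
\end{enumerate}
\end{prop}

We first introduce the framed quivers needed in the proof. Let $\be$
be the dimension vector of $P_0$. For $j \geq 1$ with $j \delta \leq
\be$, let $R_j$ be the space of quadruples $(\psi, X, a, b)$, where
\begin{gather*}
\psi \in \Hom (P_2, P_1), \qquad X \in \rep_Q (\be - j \delta), \\
a \in \Hom (P_1, X), \qquad b \in \prod_{i \in Q_0} \Hom_k (X_i,
(P_0)_i).
\end{gather*}
This is the representation space of a framed quiver with vertices
$Q_0 \cup \{ \infty \}$. The coordinates of $\psi$ are loops at
$\infty$. The values of $a$ on the generators of $P_1$ are arrows
from $\infty$, and the rows of the $b_i$ are arrows to $\infty$. The
relations say that $a \psi$ vanishes on the generators of $P_2$ and
that $b$ commutes with the arrows of $Q$.

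The map $(\psi, X, a, b) \mapsto (\psi, b a)$ takes values in the
affine space
\[
V = \Hom (P_2, P_1) \times \prod_{i \in Q_0} \Hom_k ((P_1)_i,
(P_0)_i),
\]
which contains $\calC$. It induces a surjection $k [V] \to
k [R_j]^G$. The equations of $\calC$ in $V$ belong to the ideal
generated by the relations. So the cohomology modules of every
$\Gamma (\calU, \theta)$ are $k [\calC]$-modules.

For an inner vector $\bu$ we have $\eu{\bd}{\bu} = j \partial (\bu) =
- \eu{\bu}{\bd}$. Hence for $\theta = m \partial$ the number in
Lemma~\ref{lemmstrata} is
\begin{equation} \label{eqweight}
w =
\begin{cases}
\chi (\bu) - (m - j) \partial (\bu) & \text{if $\bu$ is inner}, \\
\chi (\bv) + (m - j) \partial (\bv) & \text{if $\bv$ is inner}.
\end{cases}
\end{equation}

We use three open subsets $\calS_j \subseteq \calU_j \subseteq
\calV_j$ of $R_j$. The set $\calV_j$ consists of the points with no
nonzero preinjective inner subrepresentation. In $\calU_j$ we also
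exclude nonzero preprojective inner quotients. In $\calS_j$ we
require all inner quotients to be preinjective.

Let $| \bu |$ be the sum of the coordinates of $\bu$. Fix $h > | \be
|$ and put $\zeta (\bu) = h \partial (\bu) + | \bu |$. Let $\eta^-$
and $\eta^+$ agree with $- \zeta$ on inner vectors, and be very
negative and very positive at $\infty$, respectively. For $\eta^-$,
the distinguished subrepresentation is the largest preinjective inner
one. For $\eta^+$, the distinguished quotient is the largest inner
quotient without preinjective summands.

Both $\calV_j$ and $\calU_j$ satisfy the assumption of
Lemma~\ref{lemmstrata} for $\eta^+$, and their open stratum is
$\calS_j$. For either set and $\theta = m \partial$, the stratum with
$\bv = i \delta$ contributes
\begin{equation} \label{eqstratum}
\Gamma (\calS_{j + i}, (m + i) \partial) \otimes_k D (i, m - j - i).
\end{equation}
Here $D (i, l)$ denotes the $\GL (i \delta)$-equivariant cohomology
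of $L_{l \partial}$ on the set of regular representations in
$\rep_Q (i \delta)$. It lies in nonnegative degrees.

\begin{lemm} \label{lemmconnective}
The complex $\Gamma (\calS_j, (j + 1) \partial)$ is connective.
\end{lemm}

\begin{proof}
We first check that $D (i, 1 - i)$ is connective. Regard $\rep_Q (i
\delta)$ as the space of a framed quiver in which $\infty$ is
isolated. Then~\eqref{eqweight} holds with $j = - i$, and $m = 1 - i$
gives $m - j = 1$. Using $\eta^-$, we remove the representations with
a preinjective summand. Using a form equal to $- h \partial (\bu) + |
\bu |$ on inner vectors and very positive at $\infty$, we then remove
those with a preprojective summand. All removed strata have $w > 0$,
so the claim follows from Lemmas~\ref{lemmaffine}
and~\ref{lemmstrata}.

Now let $j \geq 1$ and $m = j + 1$. In the same way, $\Gamma
(\calV_j, m \partial) \simeq \Gamma (R_j, m \partial)$ is connective.
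Stratify $\calV_j$ by $\eta^+$. Every stratum has $\partial (\bv)
\geq 0$, so $w = \chi (\bv) + \partial (\bv)$ is positive unless
$\bv$ is a multiple of $\delta$. By~\eqref{eqstratum}, the fibre of
the restriction $\Gamma (\calV_j, m \partial) \to \Gamma (\calS_j, m
\partial)$ is an iterated extension of the complexes
\[
\Gamma (\calS_{j + i}, (j + i + 1) \partial) \otimes_k D (i, 1 - i),
\qquad i \geq 1.
\]
The lemma follows by descending induction on $j$.
\end{proof}

\begin{lemm} \label{lemmdepth}
The complex $\Gamma (\calS_j, (j - 1) \partial)$ has no cohomology in
negative degrees. Its local cohomology at any closed point of $V$
vanishes in degrees less than $c$.
\end{lemm}

\begin{proof}
A point lies in $\calS_j$ exactly when $\zeta$ is positive on its
nonzero inner subrepresentations and negative on its nonzero inner
quotients. So $\calS_j$ is the stable locus for $\zeta$, and it
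equals the semistable locus. By King's construction~\cite{Ki},
$\calS_j$ is a principal $G$-bundle over a smooth variety which is
projective over $V$.

The dimension of this variety minus $\dim E$ is
\[
\dim \Hom (P_2, P_1) + \eu{\be}{\be - j \delta} + \eu{\be - j
\delta}{\be} - \chi (\be - j \delta).
\]
This equals $\dim \Hom (P_2, P_1) + \chi (\be) = c$. The canonical
bundle tensored with $\det E$ corresponds to the form $\eu{\bd}{-} -
\eu{-}{\bd} = 2 j \partial$. Grothendieck duality and the
self-duality of $K$ now give
\[
\Gamma (\calS_j, (j - 1) \partial) \simeq R \Hom_{k [V]} \bigl(
\Gamma (\calS_j, (j + 1) \partial), k [V] \bigr) [\dim V - c].
\]
The complex $\Gamma (\calS_j, (j + 1) \partial)$ is bounded and
connective. Its cohomology is finitely generated and supported on
$\calC$, which has codimension $\dim V - c$. This gives the first
claim, and local duality gives the second.
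\end{proof}

\begin{proof}[Proof of Proposition~\ref{propideal}]
If $\delta \not\leq \be$, take the unit ideal. Otherwise put $F =
\Gamma (\calU_1, 0)$. By Proposition~\ref{propreflect}, $F$ is
connective and $H^0 (F) = k [\calC] / J$ for some ideal $J$.

Stratify $\calU_1$ by $\eta^+$. The distinguished quotients are
regular, so $w = \chi (\bv)$. By~\eqref{eqstratum}, $F$ is an
iterated extension of the complexes
\[
\Gamma (\calS_{i + 1}, i \partial) \otimes_k D (i, - 1 - i), \qquad
i \geq 0.
\]
Thus $F$ has both properties stated in Lemma~\ref{lemmdepth}. The
first gives $F \simeq k [\calC] / J$, and the second gives~(1).

For any vertex $i$, the function $\det \varphi_i$ vanishes on $R_1$,
because $\dim X_i < e_i$. So it belongs to $J$, where in general
$\det \varphi_i$ stands for any maximal minor of $\varphi_i$. Since
$\varphi_i$ is surjective for an exact complex, (2) follows.

In case~(3), the module $X_0$ is regular and its dimension vector is
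a multiple of $\delta$. It therefore has a regular submodule $X_1$
such that $X_0 / X_1$ has dimension vector $\delta$. Let $X$ be the
kernel of $P_0 \to X_0 / X_1$, let $b$ be its inclusion, and let $a$
be induced by $\varphi$. Then $b$ is injective and $\Coker a$ has no
preprojective summand, so $(\psi, X, a, b)$ is a bound point of
$\calU_1$. Evaluation at this point is a $k [V]$-linear map from $H^0
(F)$ to the residue field of $(\psi, \varphi)$ which sends $1$ to
$1$. This proves~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theocomplex}]
By Lemma~\ref{lemmcomplex} and Proposition~\ref{propideal}, $V (J)$
is the union of the components of $\calC$ other than $\calW$. As
$\calC$ is reduced, the ideal of $\calW$ is $(0 : J)$. Now we use the
theorem of Peskine and Szpiro~\cite{PS}: if $\Lambda$ is a Gorenstein
local ring and $\Lambda / J$ is a maximal Cohen--Macaulay module,
then $\Lambda / (0 : J)$ is zero or maximal Cohen--Macaulay. Outside
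$V (J)$ we simply have $\calW = \calC$.
\end{proof}

\section{Reduction to Euclidean quivers} \label{sectreduction}

Let $M$ and $B$ be as in Theorem~\ref{theoside}. By~\cite{Bon2}, we
may assume that $B$ is given by a bound quiver, and regard
$\ol{\calO}_M$ as a subvariety of the scheme $\calZ$ of its
representations with the dimension vector $\bd$ of $M$.

Since $M$ is sincere and directing, there are a hereditary algebra
$H$ and a tilting $H$-module $T$ such that $B = \End_H
(T)^{\mathrm{op}}$ and $M$ is the image of an injective module under
$\Hom_H (T, -)$ (see~\cite{Ba, HR} and~\cite[Section~1]{Bob2}). We
identify $D^b (\mod B)$ with $D^b (\mod H)$. Then $M$ is an injective
$H$-module, and $\add T$ consists of the projective $B$-modules. The
$B$-modules are the objects $X \oplus Y [1]$, where $X$ and $Y$ are
$H$-modules with $\Ext^1 (T, X) = 0 = \Hom (T, Y)$.

Thus every $B$-module decomposes as
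\begin{equation} \label{eqsplit}
N = N' \oplus N'', \qquad N'' = I \oplus Y [1],
\end{equation}
where $I$ is an injective $H$-module and $N'$ is an $H$-module
without injective summands. As $H$ is hereditary, $N'$ and $M$ have
projective dimension at most one over $B$, while $N''$ and $M$ have
injective dimension at most one. Moreover,
\begin{gather*}
\Hom (M, N') = \Hom (N'', N') = \Ext^1 (N', N'') = 0, \\
\Ext^2 (N, N) = \Ext^2 (N'', N').
\end{gather*}

For an $H$-module $E$ with $\Ext^1 (E, E) = 0$, let $E^\perp$ be the
category of modules $X$ with $\Hom (E, X) = 0 = \Ext^1 (E, X)$. It is
an exact abelian subcategory closed under extensions, and it is
equivalent to the module category of a hereditary algebra. The number
of simple objects drops by the number of nonisomorphic indecomposable
summands of $E$ (see~\cite{GL}). The first lemma is an instance of
Kerner's reduction~\cite{Ke1}.

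\begin{lemm} \label{lemmend}
There is a direct summand $T''$ of $T$ such that $\calL =
(T'')^\perp$ is the module category of a possibly empty disjoint
union of Euclidean quivers, and $\calL$ contains each indecomposable
$H$-module $X$ with $\Ext^1 (T, X) = 0$ and $\Ext^1 (X, X) \neq 0$.
\end{lemm}

\begin{proof}
Consider decompositions $T = T' \oplus T''$ such that $T'$ is a
tilting object of $\calL = (T'')^\perp$ and $\calL$ contains all the
modules $X$ in question. One of them has $T'' = 0$. Choose one with
$T''$ maximal. The preinjective part of $T'$ in $\calL$ has no
nonzero maps to the other summands of $T'$ or to the modules $X$. It
could therefore be moved to $T''$, so it is zero. In particular,
$\calL$ has no Dynkin block.

Suppose that $\calL$ has a wild block. Choose there an indecomposable
regular object $Y$ with $\chi (Y) < 0$. For $m \gg 0$, the object
$\tau_\calL^m Y$ is sincere in the block and has no nonzero maps to
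any prescribed regular object (see~\cite{Ke1, Ke2}). The
Auslander--Reiten formula gives $\Ext^1 (T, \tau_\calL^m Y) = 0$, so
$\tau_\calL^m Y$ is a $B$-module.

The functor $\Hom (-, M)$ is exact on $\calL$. It is nonzero on each
indecomposable summand of $T'$, because $M$ is sincere. Hence it is
nonzero on a simple object of the block, and so on $\tau_\calL^m Y$.
Since $\chi (\tau_\calL^m Y) < 0$, this contradicts the assumption of
Theorem~\ref{theoside}.
\end{proof}

For tame algebras, the complete intersection property below is due to
Bobi\'nski~\cite{Bob1}.

\begin{lemm} \label{lemmcomponents}
The scheme $\calZ$ is a reduced complete intersection of dimension
$\dim \GL (\bd) - \chi (\bd)$. A general point $N$ of a component
other than $\ol{\calO}_M$ satisfies $\Ext^2 (N, N) = 0$. It has a
decomposition $N = X \oplus N_1$, where $X \in \calL$ is
indecomposable, $\chi (X) = 0$ and
\[
\Hom (M, X) = \Ext^1 (M, X) = \Hom (N_1, X) = 0.
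\]
\end{lemm}

\begin{proof}
By~\cite{Bon1}, the number of coordinates minus the number of
equations defining $\calZ$ is $\dim \GL (\bd) - \chi (\bd)$. By
Voigt's description of the tangent space,
\begin{equation} \label{eqtangent}
\dim T_N \calZ = \dim \GL (\bd) - \chi (\bd) + \dim \Ext^2 (N, N).
\end{equation}
Let $N$ be a general point of a component, and let $X_1, \ldots, X_r$
be the indecomposable summands of $N'$. We have $\eu{N''}{N'} =
\eu{M}{N'} - \chi (N')$. By~\eqref{eqgeneral}, this means that
\[
\dim \Ext^2 (N, N) + \dim \Ext^1 (M, N') + \sum_i \chi (X_i) +
\sum_{i \neq j} \dim \Hom (X_i, X_j)
\]
is zero. Lemma~\ref{lemmend} shows that $\chi (X_i) \geq 0$, and that
equality forces $X_i \in \calL$. So all the terms vanish. In
particular, $\calZ$ is generically smooth of the expected dimension,
which proves the first claim.

The modules of injective dimension at most one form an irreducible
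open subset of $\calZ$, by the dual of~\cite[Proposition~3.1]{BaSch}.
Thus $N' = 0$ only for the component $\ol{\calO}_M$. For any other
component take $X = X_1$.
\end{proof}

Let $\calK$ be the category of $X \in \calL$ with $\Hom (M, X) = 0 =
\Ext^1 (M, X)$.

\begin{lemm} \label{lemmfunctor}
We have $\calK \simeq \mod k Q$ for a disjoint union $Q$ of Dynkin
and Euclidean quivers. The inclusion $D^b (\calK) \to D^b (\mod B)$
has a left adjoint $\Phi$, given by tensoring with a bounded complex
of projective bimodules, and $\Phi M = 0$. For each $B$-module $N$,
the object $\Phi N$ is a complex of projective modules in degrees
$-2$, $-1$, $0$, and the map
\[
\Ext^2 (N, N) \to \Ext^2 (\Phi N, \Phi N)
\]
is surjective.
\end{lemm}

\begin{proof}
We begin with a general remark. Let $E = \bigoplus_i E_i [i]$, with
modules $E_i$, be an object of the derived category of a hereditary
algebra such that $\Ext^l (E, E) = 0$ for $l > 0$. Then $\Ext^1 (E_i,
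E_i) = 0$, and $E_j \in E_i^\perp$ for $j < i$. So the right
orthogonal of all shifts of $E$ is the derived category of an
iterated perpendicular category. Each object $Y$ lies in a triangle
\[
Y_E \to Y \to \Phi_E Y \to Y_E [1],
\]
where $\Phi_E$ is left adjoint to the inclusion of this orthogonal
and $Y_E$ belongs to the thick subcategory generated by $E$.

If $\Ext^l (E, Y) = 0$ for $l > a$, then $Y_E$ is an iterated
extension of objects of $\add E [l]$ with $l \geq - a$
(see~\cite[Proposition~2.23]{AI}). If also $\Ext^l (X, E) = 0$ for $l
> b$, then $\Ext^l (X, Y_E) = 0$ for $l > a + b$. Consequently,
\begin{equation} \label{eqonto}
\Ext^l (X, Y) \to \Ext^l (\Phi_E X, \Phi_E Y) \quad \text{is onto
for } l \geq a + b.
\end{equation}

First take $E = T''$ and write $\ol{Y} = \Phi_E Y$. We may use $a =
0$ for any $B$-module $Y$, with $b = 1$ for $X = M$ and $b = 2$ for
$X = N$. By~\eqref{eqonto}, $\Ext^2 (N, N)$ maps onto $\Ext^2
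(\ol{N}, \ol{N})$, and
\begin{gather*}
\Ext^l (\ol{M}, \ol{M}) = 0 \quad (l \geq 1), \\
\Ext^l (\ol{M}, \ol{N}) = 0 = \Ext^l (\ol{N}, \ol{M}) \quad
(l \geq 2).
\end{gather*}
Now take $E = \ol{M}$ in $D^b (\calL)$, with $X = Y = \ol{N}$ and $a
= b = 1$. The orthogonal is $D^b (\calK)$. We obtain $\Phi$, the
equality $\Phi M = 0$, and the required surjectivity. The Euler form
of $\calK$ is positive semidefinite, since that of $\calL$ is. This
gives the shape of $Q$.

The exact inclusion $\mod k Q \to \mod H$ has the form $\Hom_{k Q}
(P, -)$ for a bimodule $P$ which is projective over $k Q$. Hence
$\Phi$ is the derived tensor product with $P \otimes_H^L T$. This
object has a bounded projective resolution, because $k Q \otimes
B^{\mathrm{op}}$ is triangular. Finally, for a simple object $S$ of
$\calK$ we have $\Ext^l (\Phi N, S) = \Ext^l (N, S) = 0$ unless $0
\leq l \leq 2$. So the minimal projective complex of $\Phi N$ lies in
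the stated degrees.
\end{proof}

\begin{prop} \label{propCM}
The variety $\ol{\calO}_M$ is Cohen--Macaulay and normal.
\end{prop}

\begin{proof}
Fix $N \in \ol{\calO}_M$. Write the local ring of $\calZ$ at $N$ as
$\Lambda = S / \fa$, where $(S, \fm)$ is a local ring of a smooth
variety and $\fa \subseteq \fm^2$. By Lemma~\ref{lemmcomponents}
and~\eqref{eqtangent}, $\fa$ is generated by a regular sequence of
length $\dim \Ext^2 (N, N)$.

\emph{Step 1: a map to $\calC$.} Choose a bounded resolution
$\mathbf{P}$ of the universal module over $\Lambda$ by modules of the
form $P \otimes_k \Lambda$, with $P$ projective over $B$. Apply
$\Phi$, and split off contractible summands until the complex over
the residue field is minimal. By Lemma~\ref{lemmfunctor} we obtain a
complex
\[
P_2 \otimes \Lambda \to P_1 \otimes \Lambda \to P_0 \otimes \Lambda
\]
with projective $k Q$-modules $P_i$. Since $\Phi N$ and $\Phi M = 0$
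have the same class in the Grothendieck group, $P_1 \simeq P_0 \oplus
P_2$. The complex defines a morphism $g$ from a neighbourhood of $N$
in $\calZ$ to the scheme of complexes $\calC$. The value of $g$ at a
module represents its image under $\Phi$.

\emph{Step 2: obstructions.} Lift the differential of $\mathbf{P}$ to
$S$. The square of the lift has coefficients in $\fa$, and so defines
a linear map
\[
o : (\fa / \fm \fa)^* \to \Ext^2 (N, N).
\]
This construction does not depend on the lift, is unchanged by adding
contractible summands, and commutes with tensoring by a complex of
bimodules.

We claim that $o$ is injective. Suppose that $o (\xi) = 0$ with $\xi
\neq 0$, and let $\fa' \subset \fa$ be the kernel of $\xi$. Then
$\mathbf{P}$ lifts to a complex over $S / \fa'$, whose zeroth
cohomology is a free lift of the universal module. By the universal
property of $\calZ$, the surjection $S / \fa' \to \Lambda$ has a
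section. This is impossible, as $\fa \subseteq \fm^2$. Comparing
dimensions, we see that $o$ is bijective.

Let $\tilde{\psi}$ and $\tilde{\varphi}$ be lifts to $S$ of the
differentials obtained in Step~1. By Lemma~\ref{lemmfunctor}, the map
\begin{equation} \label{eqobstruction}
(\fa / \fm \fa)^* \to \Ext^2 (\Phi N, \Phi N)
\end{equation}
defined by $\tilde{\varphi} \tilde{\psi}$ is surjective.

\emph{Step 3: the inverse image of $\calW$.} Let $(S', \fm')$ be the
local ring of
\[
\Spec S \times \Hom (P_2, P_1) \times \Hom (P_1, P_0)
\]
at $(N, g (N))$. The ideal $\mathfrak{b} = (\fa, \psi - \tilde{\psi},
\varphi - \tilde{\varphi})$ is generated by a regular sequence, and
$S' / \mathfrak{b} = \Lambda$. The coordinates of $\varphi \psi$ lie
in $\mathfrak{b}$, so they define a map
\[
(\mathfrak{b} / \fm' \mathfrak{b})^* = (\fa / \fm \fa)^* \oplus
\Hom (P_2, P_1) \oplus \Hom (P_1, P_0) \to \Hom (P_2, P_0).
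\]
On the last two summands this is the differential of $\varphi \psi$,
whose cokernel is $\Ext^2 (\Phi N, \Phi N)$. On the first summand it
induces~\eqref{eqobstruction}. Hence it is surjective.

Thus the equations of $\calC$ are part of a regular sequence
generating $\mathfrak{b}$. In other words, $\Lambda$ is the quotient
of the local ring of $\Spec S \times \calC$ by a regular sequence. By
Theorem~\ref{theocomplex}, the local ring of $\Spec S \times \calW$
is a maximal Cohen--Macaulay module over this ring, so the sequence
is regular on it too. Note that $g (N) \in \calW$, because $\Phi M =
0$ and $N \in \ol{\calO}_M$. We conclude that the scheme $g^{-1}
(\calW)$ is Cohen--Macaulay of dimension $\dim \calZ$ at $N$. As
$\calZ$ is reduced, $g^{-1} (\calW)$ is near $N$ a reduced union of
components of $\calZ$, one of which is $\ol{\calO}_M$.

\emph{Step 4: the other components.} Let $X \oplus N_1$ be a general
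point of another component through $N$, as in
Lemma~\ref{lemmcomponents}. Then $X \in \calK$ and $\chi (X) = 0$, so
$X$ is a regular module over a Euclidean component $Q'$ of $Q$. Let
$\calW' \subseteq \calC'$ be the factors of $\calW \subseteq \calC$
which correspond to $Q'$, and let $p \in \calC'$ be the projection of
$g (X \oplus N_1)$.

At $p$ we have $\Coker \varphi = X \oplus X'$, and $\Hom (X', X) = 0$
because $\Hom (\Phi N_1, X) = \Hom (N_1, X) = 0$. Each nonzero
preprojective module has a nonzero map to $X$, so $X'$ has no
preprojective summand. By Proposition~\ref{propideal}, $p$ lies on a
component of $\calC'$ other than $\calW'$. On the other hand,
$\Ext^2$ vanishes at $p$ by Lemmas~\ref{lemmcomponents}
and~\ref{lemmfunctor}. So $\calC'$ is smooth at $p$, and $p \notin
\calW'$.

Therefore $g^{-1} (\calW) = \ol{\calO}_M$ near $N$, and
$\ol{\calO}_M$ is Cohen--Macaulay. It is regular in codimension one
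by~\cite{Bob2} and~\cite[Theorem~6.2]{BZ2}, hence normal by Serre's
criterion.
\end{proof}

\section{Rational singularities} \label{sectrational}

We keep the notation of Section~\ref{sectreduction}. The following
result completes the proof of Theorem~\ref{theoside}. Its proof
adapts the criterion of Flenner~\cite{Fl} and Watanabe~\cite{Wa} for
graded rings.

\begin{prop}
If $k$ has characteristic zero, then $\ol{\calO}_M$ has rational
singularities.
\end{prop}

\begin{proof}
Suppose not. Among the points where $\ol{\calO}_M$ fails to have
rational singularities, choose $N$ with an orbit of maximal
dimension. Decompose $N$ as in~\eqref{eqsplit}. Then $N' \neq 0$,
since otherwise $\Ext^2 (N, N) = 0$ and $\calZ$ is smooth at $N$.

Let $k^*$ act by scalars on $N'$ and trivially on $N''$. We grade the
functions on the space of representations of the quiver of $B$
accordingly, giving degree one to the coordinates of the blocks from
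$N''$ to $N'$. Choose in this space a $k^*$-stable complement $\fn$
to $T_N \calO_N$, and put
\[
\calT = \calZ \cap (N + \fn), \qquad \calT_M = \ol{\calO}_M \cap
(N + \fn).
\]
We shall shrink $\calT$ around $N$ by inverting functions of degree
zero. We may assume that $\GL (\bd) \times \calT \to \calZ$ is
smooth. Then $\calT$ is a reduced complete intersection, and we may
assume that $\calT_M$ is an irreducible normal Cohen--Macaulay
component of it.

We have $T_N \calT \simeq \Ext^1 (N, N)$ and $\Ext^1 (N', N'') = 0$.
Hence the functions of negative degree vanish in the completed local
ring of $\calT$ at $N$. After shrinking, $k [\calT]$ is therefore
generated in degrees zero and one. The fixed locus $\calT^0 = \Spec
k [\calT]_0$ is smooth at $N$, of dimension $\dim \Ext^1 (N', N') +
\dim \Ext^1 (N'', N'')$, because $\Ext^2 (N', N') = 0 = \Ext^2 (N'',
N'')$. We may assume that it is smooth and irreducible.

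By semicontinuity, we may also assume that each fixed point $X'
\oplus X''$ satisfies $\Hom (M, X') = 0$ and has an orbit of
dimension at least $\dim \calO_N$. In particular no fixed point is
isomorphic to $M$, so $\calT_M \not\subseteq \calT^0$. Since $\Hom
(N'', N') = 0$, we may further assume that the coboundaries for
extensions of $X''$ by $X'$ meet $\fn$ trivially. Then each nonfixed
point is a nonsplit extension, and its orbit has dimension greater
than $\dim \calO_N$. By the choice of $N$, the variety $\calT_M
\setminus \calT^0$ has rational singularities.

The canonical module $\omega_\calT$ is free of rank one. The degree
of its generator is the sum of the degrees of the coordinates on
$\fn$ minus the sum of the degrees of the equations. This number is
\[
\dim \Ext^1 (N'', N') - \dim \Ext^2 (N'', N') = \dim \calT - \dim
\calT^0 \geq 0.
\]
Moreover $\omega_{\calT_M} = (0 : \mathfrak{p}) \, \omega_\calT$,
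where $\mathfrak{p}$ is the ideal of $\calT_M$. If the above number
is zero, then $\calT^0$ is a component of $\calT$ other than
$\calT_M$, so $(0 : \mathfrak{p})$ vanishes on it. In either case,
$\omega_{\calT_M}$ lies in positive degrees.

Let $\pi : Y \to \calT_M$ be the blow-up of the ideal of elements of
positive degree. Then $Y$ is a line bundle over $\Proj k [\calT_M]$,
and the complement of its zero section is $\calT_M \setminus
\calT^0$. So $Y$ has rational singularities. Let $t$ be a local fibre
coordinate. A section of $\omega_{\calT_M}$ of degree $m > 0$ has the
form $t^{m - 1} d t \wedge \beta$, with $\beta$ a section of the
canonical sheaf of the base. It therefore extends to $Y$, and $\pi_*
\omega_Y = \omega_{\calT_M}$. The same equality holds after composing
$\pi$ with a resolution of $Y$.

By Kempf's criterion~\cite[p.~50]{KKMS}, a normal Cohen--Macaulay
variety with this property has rational singularities. Thus
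$\calT_M$, and hence $\ol{\calO}_M$, has a rational singularity at
$N$. This is a contradiction.
\end{proof}

\end{document}
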